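\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Disk}{\mathbb D}
\newcommand{\G}{\mathcal G}
\newcommand{\sier}{Sierpi\'nski }

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Morse boundaries of cusped manifolds in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Morse boundary of the fundamental group of every complete, non-compact, finite-volume manifold of pinched negative curvature and dimension at least $3$. It is a direct limit of \sier spaces, and its homeomorphism type depends only on the dimension. This answers a question of Charney, Cordes and Sisto, who treated hyperbolic $3$-manifolds. We then obtain the same description, without any curvature assumption, for relatively hyperbolic groups whose peripheral subgroups have empty Morse boundary and whose Bowditch boundary is a sphere of dimension $2$ or at least $6$.
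\end{abstract}

\maketitle

\section{Introduction}

The Morse boundary $\partial_MG$ of a finitely generated group $G$ \cite{CS,Cor} is a quasi-isometry invariant which records the directions in which $G$ resembles a hyperbolic space. It is a direct limit of strata, one for each Morse gauge. To describe it one has to understand both the strata and the inclusions between them.

Charney, Cordes and Sisto \cite{CCS} were the first to do this for non-compact Morse boundaries. They proved that all cusped finite-volume hyperbolic $3$-manifold groups have the same Morse boundary, the $\omega$-\sier curve, and asked whether the analogous statement holds in higher dimensions. Zbinden \cite{Zbi} went on to classify Morse boundaries of $3$-manifold groups. In higher dimensions, the strongest result we know of is due to Fioravanti, Karrer, Sisto and Zbinden \cite{FKSZ}. For groups with virtually nilpotent peripheral subgroups and Bowditch boundary $\Sph^n$, they show that the real \v Cech cohomology of the Morse boundary vanishes in degrees $1,\dots,n-2$ and not in degree $n-1$. They leave the homeomorphism type open.

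\subsection*{Direct limits of \sier spaces and cusped manifolds}
A \sier space is what remains of $\Sph^n$ after removing the interiors of a dense family of disjoint flat cells whose diameters tend to $0$. An \emph{$\omega$-\sier space} of dimension $n-1$ is the direct limit of \sier spaces $S_1\subset S_2\subset\cdots\subset\Sph^n$, where $S_i$ misses the boundary spheres of $S_{i+1}$. There is only one such space in each dimension (Theorem \ref{thm:unique}), and for $n=2$ it is the $\omega$-\sier curve. We prove:

\begin{theorem}\label{thm:manifolds}
Let $M$ be a complete, non-compact, finite-volume Riemannian manifold of pinched negative curvature and dimension $n+1\ge3$. Then $\partial_M\pi_1(M)$ is the $\omega$-\sier space of dimension $n-1$.
\end{theorem}

The case of constant curvature answers the question of \cite{CCS}. The theorem also shows that the Morse boundary does not distinguish cusped real, complex, quaternionic and octonionic hyperbolic manifolds of the same real dimension.

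The strata are, in effect, complements in $\Sph^n$ of overlapping balls around the parabolic points. In \cite{MS,CCS,FKSZ}, arcs and cycles are detoured around these balls one scale at a time. We keep this scheme, but make the detours with homeomorphisms of the whole sphere. Their infinite composition converges, and the difficulty is to keep it injective. In negative curvature the geodesic flow separates points faster than the detours can bring them together.

\subsection*{Relatively hyperbolic groups with sphere boundary}
Theorem \ref{thm:manifolds} is a special case of the following. Peripheral families are always non-empty and consist of infinite subgroups.

\begin{theorem}\label{thm:main}
Let $G$ be a finitely generated group, hyperbolic relative to subgroups with empty Morse boundary, whose Bowditch boundary is homeomorphic to $\Sph^n$, $n\geq 2$. Suppose that
\begin{enumerate}
\item[(a)] the relatively hyperbolic structure comes from a cusp uniform action on a Hadamard manifold of sectional curvature at most $-1$, or
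\item[(b)] $n=2$ or $n\ge6$.
\end{enumerate}
Then $\partial_MG$ is the $\omega$-\sier space of dimension $n-1$. Moreover, for two such groups with the same $n$, some homeomorphism of the Bowditch boundaries restricts to a homeomorphism of the Morse boundaries.
\end{theorem}

In case (b) the Bowditch boundary is only a topological sphere, and we have no Lipschitz control on the detours. We use engulfing to enclose the balls in disjoint cellular sets, and then shrink these with Edwards' cell-like approximation theorem. We do not know whether (a) can be dropped when $n=3,4,5$. For $n=5$, the only missing ingredient is an unknotting theorem used in Lemma \ref{lem:generic}.

\begin{cor}\label{cor:properties}
Let $G$ and $n$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item A compact space embeds in $\partial_MG$ if and only if it embeds in $\Sph^n$ with nowhere dense image. In particular, $\partial_MG$ determines $n$.
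\item $\partial_MG$ is $(n-2)$-connected and retracts onto an $(n-1)$-sphere.
\end{enumerate}
\end{cor}

It follows that $\check H^{n-1}(\partial_MG;\mathbb Z)\ne0$, which answers a question in \cite{FKSZ}.

\subsection*{Outline}
Section \ref{sec:background} collects background. Section \ref{sec:limits} characterizes limits of \sier spaces by an absorption property. We verify this property in case (a) in Section \ref{sec:boundaries}, and in case (b) in Section \ref{sec:general}.

\section{Background}\label{sec:background}

\subsection{Morse boundary}
A geodesic is \emph{$N$-Morse} if every $(a,b)$-quasi-geodesic with endpoints on it stays within $N(a,b)$ of the subsegment between those endpoints. The stratum $\partial^N_MG$ consists of the asymptotic classes of $N$-Morse rays from the identity in a Cayley graph of $G$. Two classes are close when their rays fellow travel for a long time. The \emph{Morse boundary} is $\partial_MG=\varinjlim\partial_M^NG$. See \cite{Cor} for details.

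\subsection{Relatively hyperbolic groups}
A proper isometric action of $G$ on a proper geodesic hyperbolic space $X$ is \emph{cusp uniform} if there is an invariant family of disjoint horoballs, centered at the parabolic points, on whose complement $G$ acts cocompactly. Admitting such an action is one of the equivalent definitions of relative hyperbolicity \cite{Hru}. The \emph{peripheral subgroups} are the stabilizers of the parabolic points, and $\partial X$ is the \emph{Bowditch boundary}. The peripheral subgroups are finitely generated and undistorted, and fall into finitely many conjugacy classes.

\subsection{Cell-like maps}
Throughout, $n\ge2$ and $Z,Z'$ denote metric spaces homeomorphic to $\Sph^n$. Maps are continuous and are compared in the uniform metric. To \emph{fix} a set means to fix it pointwise. A \emph{near-homeomorphism} is a uniform limit of homeomorphisms. A \emph{flat cell} in $Z$ is the image of a closed hemisphere under a homeomorphism $\Sph^n\to Z$.

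A compact set is \emph{cellular} if it is the intersection of a sequence of $n$-cells, each in the interior of the previous one. A surjection is \emph{cell-like} if each fiber is null-homotopic in all of its neighborhoods. A sequence of sets is \emph{null} if the diameters tend to $0$. We use the following classical facts.

\begin{enumerate}
\item[(T1)] A near-homeomorphism $\Phi\colon Z\to Z$ is cell-like. In particular its fibers are connected, and $\Phi^{-1}(U)\to U$ is a homotopy equivalence for every open set $U$ \cite{Lac}.
\item[(T2)] Let $F\colon Z\to Z'$ be cell-like, and let $Y\subset Z'$ be a compact set over which all fibers are points. Then some homeomorphism $F_Y\colon Z\to Z'$ agrees with $F$ on $F^{-1}(Y)$. This is the approximation theorem for cell-like maps between manifolds \cite{Arm,Sie,Qui}, applied over $Z'-Y$ with error at most $d(\cdot,Y)$.
\item[(T3)] Collapse each member of a null sequence of disjoint cellular subsets of $Z$ to a point. The quotient is a compact ANR, the quotient map is cell-like, and maps from the $2$-disk $\Disk$ to the quotient lift up to arbitrarily small error. The quotient is an $n$-sphere in each of the following cases \cite{Dav}:
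\begin{itemize}
\item the sets are flat cells;
\item $n=2$ (Moore);
\item $n\ge5$, and any two maps from $\Disk$ to the quotient can be approximated by maps with disjoint images (Edwards \cite{Edw}).
\end{itemize}
\end{enumerate}

\section{Limits of \sier spaces}\label{sec:limits}

\sier spaces in $\Sph^n$ were studied by Cannon \cite{Can}. We include flatness in the definition.

\begin{definition}
A \emph{\sier space} in $Z$ is a set $Z-\bigcup_i\operatorname{int}D_i$, where $(D_i)$ is a null sequence of disjoint flat cells with dense union. We call the $D_i$ its \emph{cells}. A \sier space $S$ is \emph{entwined} in another one, $S'$, if $S$ misses all the cells of $S'$. An \emph{$\omega$-\sier space} of dimension $n-1$ is a direct limit $\varinjlim S_i$ of \sier spaces in $Z$, each entwined in the next.
\end{definition}

\begin{theorem}\label{thm:unique}
All $\omega$-\sier spaces of a given dimension are homeomorphic.
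\end{theorem}

We deduce this from a property which is also convenient to check for Morse boundaries. It is a version of the skeletoids of infinite-dimensional topology \cite{BP}, and the back-and-forth argument below is standard there. The corresponding subsets of manifolds, with the subspace topology, are studied in \cite{GS,BR}.

\begin{definition}
An increasing sequence $(V_i)$ of nowhere dense compact subsets of $Z$ is \emph{absorbing} if for each $i$ and each nowhere dense compact $Y\subset Z$ there is a homeomorphism of $Z$ which fixes $V_i$ and carries $Y$ into some $V_j$. It is \emph{fine} if the supremum $m_i$ of the diameters of the components of $Z-V_i$ tends to $0$.
\end{definition}

\begin{lemma}\label{lem:backforth}
If $(V_i)$ and $(V_i')$ are absorbing sequences in $Z$ and $Z'$, then $\varinjlim V_i$ and $\varinjlim V_i'$ are homeomorphic. If both are fine, the homeomorphism can be taken to be the restriction of a homeomorphism $Z\to Z'$.
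\end{lemma}

\begin{proof}
We construct homeomorphisms $h_k\colon Z\to Z'$ and increasing compact sets $A_k$, with $h_{k+1}=h_k$ on $A_k$, such that for $k\geq 1$
\[
V_k\subset A_k\subset V_{i(k)},\qquad V_k'\subset h_k(A_k)\subset V'_{i(k)}
\]
for some $i(k)$. Start with any $h_0$ and $A_0=\emptyset$. Given $h_k$, choose a homeomorphism $u'$ fixing $h_k(A_k)$ and carrying $h_k(V_{k+1})$ into some $V_j'$. Then choose $u$ fixing $A_k\cup V_{k+1}$ and carrying $Y=(u'h_k)^{-1}(V'_{k+1})$ into some $V_l$. Set $h_{k+1}=u'h_ku^{-1}$ and $A_{k+1}=A_k\cup V_{k+1}\cup u(Y)$.

The $h_k$ define a bijection $\bigcup V_i\to\bigcup V_i'$ which maps each $V_i$ continuously into some $V'_j$, and likewise for its inverse. So it is a homeomorphism of the direct limits.

A homeomorphism fixing $V_k\neq\emptyset$ sends each component of $Z-V_k$ to one with the same frontier, so it moves points by at most $2m_k$. For $l\ge k$, the map $h_l^{-1}h_k$ fixes $V_k$ and $h_lh_k^{-1}$ fixes $V_k'$. Hence in the fine case both $(h_k)$ and $(h_k^{-1})$ converge uniformly.
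\end{proof}

\begin{lemma}\label{lem:sandwich}
The direct limit of an absorbing sequence is an $\omega$-\sier space.
\end{lemma}

\begin{proof}
Fix $i$, and identify $Z$ with the round sphere. Run through a dense sequence in $Z-V_i$. Around the $k$-th point, unless it is already covered, choose a closed ball of radius less than $1/k$ which misses $V_i$ and the earlier balls. These balls are the cells of a \sier space. Absorbing it while fixing $V_i$, we get a \sier space which lies in some $V_j$, $j>i$, and whose cells miss $V_i$. Iterating gives an entwined sequence cofinal with $(V_i)$.
\end{proof}

The next lemma gives the converse. It will be used again in Section \ref{sec:general}.

\begin{lemma}\label{lem:collapse}
Let $(C_i)$ be a null sequence of disjoint cellular sets in $Z$ such that collapsing them yields an $n$-sphere. Let $V$ be a compact set missing $\bigcup C_i$, and let $Y$ be compact and nowhere dense. Then some homeomorphism of $Z$ fixes $V$ and moves $Y$ off $\bigcup C_i$.
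\end{lemma}

\begin{proof}
Let $F\colon Z\to Z'$ be the quotient map and $Y_0=F(V)$, and let $F_{Y_0}$ be given by (T2). The homeomorphisms $g$ of $Z'$ fixing $Y_0$ form a completely metrizable space. For each $i$, the condition that $gF_{Y_0}(Y)$ miss the point $F(C_i)$ is open and dense. Choose $g$ satisfying all these conditions, and put $Y_1=Y_0\cup gF_{Y_0}(Y)$. Then $F_{Y_1}^{-1}gF_{Y_0}$ is the required homeomorphism.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unique}]
Let $(S_i)$ be an entwined sequence. By (T3), Lemma \ref{lem:collapse} applies to the cells of $S_{i+1}$ with $V=S_i$. So $(S_i)$ is absorbing, and we conclude by Lemma \ref{lem:backforth}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:properties}, assuming Theorem \ref{thm:main}]
Write $\partial_MG=\varinjlim V_i$ with $(V_i)$ absorbing. Every compact subset of the limit lies in some $V_i$, and (1) follows by absorption. The largest dimension of a compact subset is therefore $n-1$.

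For $k\le n-2$, a map $\Sph^k\to V_i$ extends to a map from the $(k+1)$-ball to $\Sph^n$ which is smooth on the interior. Its image is nowhere dense, so it can be absorbed while fixing $V_i$. Finally, some $V_j$ contains the boundary $\Sigma$ of a flat cell. By Baire's theorem, $\bigcup V_i$ omits a point on each side of $\Sigma$, and the complement of these two points retracts onto $\Sigma$.
\end{proof}

\section{$\omega$-\sier boundaries}\label{sec:boundaries}

In this section we reduce Theorem \ref{thm:main} to an absorption statement, and prove that statement in case (a).

\subsection{Setup and notation}
Fix a cusp uniform action of $G$ on $X$, with $Z=\partial X$ an $n$-sphere. Let $P\subset Z$ be the set of parabolic points, which is countable and dense, and let $\{H_p\}_{p\in P}$ be the horoballs. Fix a basepoint $o$ outside them, and a visual metric $d(x,y)\asymp e^{-\epsilon(x|y)_o}$ on $Z$. Write $\gamma_z$ for a ray from $o$ to $z\in Z$, and $t_p=d_X(o,H_p)$.

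For $p\ne q$ we have $(p|q)_o\le\max\{t_p,t_q\}+O(1)$, since otherwise $\gamma_p$ would contain a point of $H_p\cap H_q$ (compare \cite[Lemma 3.2]{MS}). So if $r_p$ is a sufficiently small fixed multiple of $e^{-\epsilon t_p}$, then
\begin{equation}\label{eq:sep}
d(p,q)\ge\min\{r_p,r_q\}\qquad\text{for distinct }p,q\in P.
\end{equation}
Only finitely many $r_p$ exceed any given positive number. We order $P$ as a sequence so that $p<q$ implies $r_p\ge r_q$. Put
\[
B_p(\lambda)=B(p,\lambda r_p),\qquad V_\lambda=Z-\bigcup_{p\in P}B_p(\lambda),
\]
where balls are open. Each $V_\lambda$ is compact and nowhere dense.

A compact set $Y$ is \emph{$\kappa$-clear} of $Q\subset P$ if it misses $B_q(\kappa)$ for all $q\in Q$. It is \emph{$\kappa$-thick} if it misses $P$ and is $\kappa$-clear of a cofinite subset of $P$.

\subsection{From the Morse boundary to $\partial X$}
Let $z\in Z$ and $\Delta=\max\{0,(z|p)_o-t_p\}$. By approximation with a tree, and up to bounded errors, $\gamma_z$ can lie in $H_p$ only during the interval $[t_p,t_p+2\Delta]$, and it reaches depth $\Delta$ there. Hence a subset of $Z$ lies in some $V_\lambda$ if and only if the rays to its points stay in a bounded neighborhood of $Go$.

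The following is \cite[Proposition 3.1]{FKSZ}; see also \cite[Section 6]{CCS}. We recall the argument, to make clear that the choice of $X$ plays no role.

\begin{proposition}\label{prop:strata}
If the peripheral subgroups have empty Morse boundary, then $\partial_MG$ is naturally homeomorphic to $\varinjlim V_{1/i}$.
\end{proposition}

\begin{proof}
Let $\ell$ be a geodesic segment or ray in the $R$-neighborhood of $Go$, and choose $g_i\in G$ with $d_X(g_io,\ell(i))\le R$. The orbit map is Lipschitz and proper. So $(g_i)$ is a quasi-geodesic in $G$, and it is Morse because stability pulls back under proper actions \cite{ADT}. All constants depend only on $R$.

Conversely, let $\gamma$ be an $N$-Morse geodesic from $g$ to $g'$ in $G$. Suppose that $[go,g'o]$ has a long subsegment in a horoball. By bounded coset penetration \cite[Sections 7 and 8]{Hru}, the orbit image of $\gamma$ passes uniformly close to the entry and exit points. Since peripheral subgroups are undistorted, one of them then contains a long $N'$-Morse geodesic, where $N'$ depends only on $N$. The length is bounded in terms of $N$, as otherwise a limit of such geodesics would be a Morse ray in a peripheral subgroup. Thus $[go,g'o]$ stays within $R(N)$ of $Go$. By the first paragraph, $\gamma$ maps to a quasi-geodesic of $X$ with constants depending only on $N$.

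Taking endpoints therefore sends each stratum into some $V_\lambda$, and each $V_\lambda$ lies in the image of some stratum. This map is an embedding on each stratum, because two $N$-Morse rays fellow travel for a long time if and only if their images do.
\end{proof}

The group action gives us uniform control at small scales. An \emph{$L$-zoom at $z$ of scale $\rho$} is a homeomorphism $\varphi$ of $Z$ such that
\[
L^{-1}\min\{1,d(x,y)/\rho\}\le d(\varphi x,\varphi y)\le L\,d(x,y)/\rho
\qquad\text{for }x\in Z,\ y\in B(z,\rho).
\]

\begin{lemma}\label{lem:zoom}
\leavevmode
\begin{enumerate}
\item For each $\kappa>0$ there is $L$ with the following property. If $Y$ is $\kappa$-thick, then for all sufficiently small $\rho$ there is an $L$-zoom of scale $\rho$ at every point of $Y$.
\item For each $\lambda\in(0,1]$ there is $\sigma(\lambda)\in(0,\lambda]$ such that for every $p\in P$ some flat cell $D$ satisfies $B_p(\sigma(\lambda))\subset D\subset B_p(\lambda)$.
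\end{enumerate}
\end{lemma}

\begin{proof}
Let $\rho=e^{-\epsilon t}$, and suppose $d_X(\gamma_z(t),go)\le R$. For $y\in B(z,\rho)$, the point $\gamma_y(t)$ is also uniformly close to $go$. So $(x|y)_{go}=\max\{0,(x|y)_o-t\}$ up to an error depending only on $R$. This says that $g^{-1}$ is an $L(R)$-zoom at $z$ of scale $\rho$.

In (1), the rays to points of $Y$ have left the finitely many exceptional horoballs by some common time. After that they stay within $R(\kappa)$ of $Go$, and (1) follows.

Since $\gamma_p(t_p)$ is uniformly close to $Go$, there is also an $L_0$-zoom $\varphi$ of scale $r_p$ at each $p$, with $L_0\geq1$ independent of $p$. By compactness there is $s\in(0,\lambda]$ such that every $s$-ball in $Z$ lies in a flat cell contained in the concentric $\lambda/L_0$-ball. Pulling back by $\varphi$ gives (2), with $\sigma(\lambda)=s/L_0$.
\end{proof}

\subsection{Pushing sets into strata}
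Although the balls $B_q(\lambda)$ overlap, chains of them are short.

\begin{lemma}\label{lem:chain}
Let $\lambda\le1/100$. If finitely many balls $B_q(\lambda)$ have connected intersection graph and $p$ is the first of their centers, then they all lie in $B_p(2\lambda)$. Consequently, for every $p\in P$, connected subsets of $\bigcup_{q\ge p}B_q(\lambda)$ have diameter at most $4\lambda r_p$.
\end{lemma}

\begin{proof}
Use induction on the number of balls. Remove $B_p(\lambda)$, and consider a component of the remaining graph, with first center $q$. The union of its balls lies in $B_q(2\lambda)$ and meets $B_p(\lambda)$. By \eqref{eq:sep}, $r_q\le\lambda r_p+2\lambda r_q$, so $r_q\le2\lambda r_p$. This union therefore lies within $\lambda r_p+4\lambda r_q<2\lambda r_p$ of $p$.
\end{proof}

In particular, $(V_{1/i})$ is fine. By Proposition \ref{prop:strata} and Lemmas \ref{lem:backforth} and \ref{lem:sandwich}, Theorem \ref{thm:main} is now a consequence of the following.

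\begin{theorem}\label{thm:absorbing}
In cases (a) and (b) of Theorem \ref{thm:main}, the sequence $(V_{1/i})$ is absorbing.
\end{theorem}

Here is the basic construction. Let $Y\subset Z$ be compact and nowhere dense, let $Q=\{q_1<q_2<\cdots\}\subset P$, and let $\lambda\le1/100$. Starting with $\Theta_0=\mathrm{id}$, put $\Theta_k=\theta_k\Theta_{k-1}$, where $\theta_k$ is a homeomorphism such that
\[
\theta_k=\mathrm{id}\ \text{ outside }B_{q_k}(\lambda),\qquad \Theta_k(Y)\cap B_{q_k}(2\mu)=\emptyset.
\]
We call $\Theta=\lim\Theta_k$ a \emph{$(\lambda,\mu)$-push} of $Y$ off $Q$. It is also a push of every compact subset of $Y$.

Such $\theta_k$ always exist for $\mu=\tau(\lambda):=\sigma(\lambda)/2$. Indeed, take the cell $D$ of Lemma \ref{lem:zoom}(2) and, inside a slightly larger cell, expand a small ball missing $\Theta_{k-1}(Y)$ until it covers $D$. For this value of $\mu$ we speak of a \emph{$\lambda$-push}.

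\begin{lemma}\label{lem:push}
The maps $\Theta_k$ converge uniformly to a near-homeomorphism $\Theta$ which fixes $V_\lambda$. Moreover:
\begin{enumerate}
\item $d(\Theta,\Theta_k)\le3\lambda r_{q_{k+1}}$ for $k\geq 0$.
\item If $A$ is $100\lambda$-clear of $Q$, then $d(\Theta x,x)\le d(x,A)/10$ for all $x$. In particular $\Theta^{-1}(a)=\{a\}$ for $a\in A$. This applies to $A=\{p\}$ whenever $p$ precedes all of $Q$.
\item $\Theta(Y)$ is $\mu$-clear of $Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
The balls in which a point $x$ is successively moved form a chain. If $B_q(\lambda)$ is the first, then $x$ stays in $B_q(2\lambda)$ by Lemma \ref{lem:chain}, so it is displaced by at most $3\lambda r_q$. Applying this to tails of the sequence gives convergence and (1). In (2) we have $d(x,A)\ge99\lambda r_q$, which gives the inequality; the last assertion follows from \eqref{eq:sep}. For (3), apply (2) to the tail after $q_k$, with $A=\{q_k\}$.
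\end{proof}

\subsection{Negatively curved manifolds}
We now show that in case (a) pushes can be made injective.

\begin{proof}[Proof of Theorem \ref{thm:absorbing} in case (a)]
Let $X$ be the Hadamard manifold. Identify $Z$ with the sphere $S(o,t)$ by $z\mapsto\gamma_z(t)$, and let $d_t$ be the resulting length metric on $Z$. By Rauch comparison,
\begin{equation}\label{eq:expand}
d_{t+s}\ge e^sd_t\qquad\text{for }s\ge0.
\end{equation}

\emph{Charts.} Put $s_p=t_p+2$. The points $\gamma_p(s_p)$ lie in a bounded neighborhood of $Go$, on which $G$ acts cocompactly. Let $y$ be within distance $1$ of such a point. The Hessian of $d_X(o,\cdot)$ at $y$ lies between $0$ and that of $d_X(y',\cdot)$, where $y'\in[o,y]$ is at distance $1$ from $y$. So it is uniformly bounded. By the implicit function theorem in normal coordinates, $S(o,s_p)$ is a uniformly Lipschitz graph in a ball of uniform radius about $\gamma_p(s_p)$.

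Thus there are $a_0,\Lambda_0$, independent of $p$, and charts $\psi_p\colon E(a_0)\to Z$ with $\psi_p(0)=p$ which are $\Lambda_0$-bi-Lipschitz for $d_{s_p}$. Here $E(a)$ is the ball of radius $a$ about $0\in\R^n$. Uniformly in $p$:
\begin{enumerate}
\item[(i)] for each $a\leq a_0$ there is $\mu>0$ with $B_p(2\mu)\subset\psi_p(E(a))$;
\item[(ii)] for each $\lambda$ there is $a>0$ with $\psi_p(E(a))\subset B_p(\lambda)$.
\end{enumerate}
For (i), rays which fellow travel long after time $s_p$ are very close at time $s_p$, by the curvature bound. For (ii), rays which are very close at time $s_p$ are also very close at time $s_p-1$. They then fellow travel for a long time, since the geodesic flow is uniformly continuous over bounded neighborhoods of $Go$.

\emph{The push.} Let $\Lambda=2\Lambda_0^2$. Take $\lambda\le1/100$ so small that
\[
T:=\epsilon^{-1}\log\frac1{2\lambda}>2\log\Lambda
\]
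and that each $B_p(7\lambda)$ has $d_{s_p}$-diameter at most $1$. Choose $a\leq a_0$ by (ii), and then $\mu$ with $B_p(2\mu)\subset\psi_p(E(a/8))$.

Any closed nowhere dense subset of $E(a)$ can be moved off $E(a/8)$ as follows. Choose a ball missing it, with center $v\in E(a/8)$ and radius $\eta<a/4$. Take the radial homeomorphism about $v$ which sends radius $\eta$ to $a/4$, fixes all radii $\ge a/2$, and is linear in the radius on $[0,\eta]$ and $[\eta,a/2]$. However small $\eta$ is, the \emph{inverse} of this map is $2$-Lipschitz.

Let $Y\subset Z$ be compact and nowhere dense, and write $P=\{q_1<q_2<\cdots\}$ and $s_k=s_{q_k}$. Using these maps in the charts, we obtain a $(\lambda,\mu)$-push $\Theta$ of $Y$ off $P$. Each $\theta_k^{-1}$ is locally $\Lambda$-Lipschitz for the length metric $d_{s_k}$, and hence $\Lambda$-Lipschitz. Since $\Theta$ is onto, fixes $V_\lambda$ and maps $Y$ into $V_\mu$, it remains to prove that it is injective.

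\emph{Injectivity.} Suppose that $x\ne y$ and $\Theta x=\Theta y$. Put $x_k=\Theta_kx$ and $y_k=\Theta_ky$. Call $k$ \emph{active} if $x_k\ne x_{k-1}$ or $y_k\ne y_{k-1}$. Each $\Theta_k$ is injective, so infinitely many $k$ are active. For active $k$, Lemma \ref{lem:push}(1) shows that $x_k,y_k\in B_{q_k}(7\lambda)$, so $d_{s_k}(x_k,y_k)\le1$.

If $k<l$ are consecutive indices at which $x$ is moved, then $B_{q_k}(\lambda)$ meets $B_{q_l}(\lambda)$. By \eqref{eq:sep}, $r_{q_l}\le2\lambda r_{q_k}$, that is, $s_l-s_k\ge T$. The same holds for $y$. Hence at most $2(1+s_k/T)$ indices up to $k$ are active. Each of them reduces the current distance by a factor of at most $\Lambda$, so \eqref{eq:expand} gives
\[
d_{s_k}(x_k,y_k)\ge e^{s_k-s_1}\Lambda^{-2(1+s_k/T)}\,d_{s_1}(x,y).
\]
The right side tends to infinity by the choice of $T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:manifolds}]
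Rescale so that the curvature is at most $-1$. The action of $\pi_1(M)$ on the universal cover is cusp uniform, with virtually nilpotent peripheral subgroups \cite{Bow}. These act cocompactly on horospheres of dimension $n\ge2$, so they are not virtually cyclic. Their asymptotic cones therefore have no cut points \cite{DS}, so their Morse boundaries are empty. Now apply Theorem \ref{thm:main}(a).
\end{proof}

\section{Sphere boundaries without curvature}\label{sec:general}

We keep the notation of Section \ref{sec:boundaries}, and turn to case (b).

\subsection{Approximating strata using cellular sets}
We need two propositions, whose proofs are postponed. The first replaces the balls by cellular sets which avoid partial overlaps with smaller balls. It is essential that $\kappa_*$ does not depend on $\lambda$.

\begin{proposition}\label{prop:cellular}
Let $n=2$ or $n\ge6$. There is $\kappa_*\in(0,1]$ such that for all sufficiently small $\lambda$ there is $\mu>0$ with the following property. For each $p\in P$ there is a cellular set $C_p$ such that
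\begin{enumerate}
\item $B_p(\mu)\subset C_p\subset B_p(\lambda)$;
\item for each $q>p$, the ball $B_q(\kappa_*)$ is contained in $C_p$ or disjoint from it.
\end{enumerate}
\end{proposition}

The second is a general position statement inside the strata. Call a compact set $K\subset Z$ \emph{tame} if every map $\Disk\to Z$ can be approximated by maps missing $K$.

\begin{proposition}\label{prop:embed}
Let $n\ge5$. For each $\kappa>0$ there is $\kappa'\in(0,\kappa]$ with the following property. Let $K$ be a compact metric space of dimension at most $2$, let $Q\subset P$, and let $f\colon K\to Z$ have image $\kappa$-clear of $Q$. Then $f$ can be approximated by embeddings whose images are tame and $\kappa'$-clear of $Q$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:absorbing} in case (b)]
Let $\lambda\le\kappa_*$ be small. If $n\ge6$, assume also $\lambda\le\kappa'$, where $\kappa'$ corresponds to $\kappa=\tau(\kappa_*/100)$ in Proposition \ref{prop:embed}. Take $\mu\le\kappa_*$ and the sets $C_p$ from Proposition \ref{prop:cellular}. Run through $P$ in order, and \emph{select} $q$ if it does not lie in $C_p$ for any previously selected $p$. By (1) and (2), the selected sets form a null sequence of disjoint cellular sets which miss $V_\lambda$ and cover $Z-V_\mu$. Let $F$ be the map collapsing them. By Lemma \ref{lem:collapse}, it suffices to show that $F(Z)$ is a sphere. For $n=2$ this is Moore's theorem.

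Let $n\ge6$ and $K=\Disk\sqcup\Disk$. By (T3) it suffices, given $f\colon K\to Z$ and $\delta>0$, to find $f'$ with $Ff'$ injective and $d(Ff,Ff')<3\delta$. We may assume that $f(K)$ is nowhere dense. Choose $p_0\in P$ such that $F$ maps sets of diameter at most $r_{p_0}$ to sets of diameter less than $\delta$. Let $A$ be the union of the selected $C_p$ with $p\le p_0$, and let $Q=\{q>p_0: q\notin A\}$. Then $A$ is $\kappa_*$-clear of $Q$.

The finitely many $C_p$ making up $A$ have disjoint open cell neighborhoods whose $F$-images have diameter less than $\delta$. First move $f(K)$ off $A$ by a homeomorphism supported in these. Next apply a $(\kappa_*/100)$-push off $Q$. By Lemma \ref{lem:push}, this moves points by at most $r_{p_0}$, and the new image misses $A$ and is $\kappa$-clear of $Q$. Finally, Proposition \ref{prop:embed} gives a nearby embedding $f'$ whose image misses $A$ and is $\kappa'$-clear of $Q$. Every selected $q>p_0$ lies in $Q$, and $C_q\subset B_q(\kappa')$. So $f'(K)$ misses all the selected sets, and $Ff'$ is injective.
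\end{proof}

\subsection{Proof of Proposition \ref{prop:embed}}
We will make infinitely many perturbations, and must not lose a constant factor of clearance each time. Say that a compact set $Y$ is \emph{$\beta$-safe} for $Q$ if $d(q,Y)>\beta r_q$ for all $q\in Q$, and $Y$ is $4\beta$-clear of a cofinite subset of $Q$. This property can be restored after a small perturbation.

\begin{lemma}\label{lem:repair}
Let $Y$ be $\beta$-safe for $Q$, and $\kappa$-clear of a cofinite subset of $Q$, where $\kappa\ge4\beta$. Let $\lambda\le1/100$ satisfy $\tau(\lambda)\ge4\beta$. Then the following holds for all sufficiently small $\eta$. Let $Y'$ be a nowhere dense compact set in the $\eta$-neighborhood of $Y$, put $P_\eta=\{q\in P:r_q\le2\eta/\kappa\}$, and let $\Theta$ be a $\lambda$-push of $Y'$ off $P_\eta$ or off $P_\eta\cap Q$. Then $d(\Theta,\mathrm{id})\le6\lambda\eta/\kappa$, and $\Theta(Y')$ is $\beta$-safe for $Q$.
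\end{lemma}

\begin{proof}
Lemma \ref{lem:push} bounds the displacement, and shows that $\Theta(Y')$ is $4\beta$-clear of $P_\eta\cap Q$. For the finitely many $q\in Q$ with $d(q,Y)<\kappa r_q$, the strict inequality in the definition persists when $\eta$ is small. Any other $q\in Q-P_\eta$ satisfies $d(q,Y')\ge\kappa r_q/2\geq 2\beta r_q$. It precedes $P_\eta$, so $d(q,\Theta(Y'))>\beta r_q$ by Lemma \ref{lem:push}(2).
\end{proof}

Unless stated otherwise, we use this lemma with $\kappa=4\beta$. Next we separate $2$-dimensional sets by an amount proportional to the size of the perturbation.

\begin{lemma}\label{lem:separate}
Let $n\ge5$. For each $\kappa>0$ there is $c\in(0,1]$ with the following property. Let $K$ be a compact metric space of dimension at most $2$, with disjoint closed subsets $K_0,K_1$, and let $f\colon K\to Z$ have $\kappa$-thick image. Then for all sufficiently small $\rho$ there is $f'$ with $d(f,f')\le\rho$ and $d(f'K_0,f'K_1)\ge c\rho$.
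\end{lemma}

\begin{proof}
We first observe that for each $s>0$ there is $s'>0$, depending only on $s$ and $Z$, such that every $u\colon K\to Z$ admits a homotopy $(u_t)$, $u_0=u$, with tracks of diameter less than $s$ and $d(u_1K_0,u_1K_1)\ge s'$. Indeed, as $n\ge5$, we can fix two very fine triangulations of $Z$ with disjoint $2$-skeleta. Deform $u|_{K_0}$ into one skeleton and $u|_{K_1}$ into the other, and extend the homotopy over $K$.

Take a maximal $\rho/20$-separated set $\{z_a\}$ in $f(K)$. Lemma \ref{lem:zoom} gives $L$-zooms $\varphi_a$ of scale $\rho$ at the $z_a$, with $L=L(\kappa)$. The map $\varphi_a$ sends the points $z_b\in B(z_a,\rho)$ to a $1/(20L)$-separated subset of $Z$, so their number is bounded in terms of $L$. We can therefore color the indices with $J=J(L)$ colors so that balls $B(z_a,\rho/5)$ of the same color are disjoint. Choose $\chi_a\colon K\to[0,1]$ equal to $1$ on $f^{-1}B(z_a,\rho/10)$ and to $0$ outside $f^{-1}B(z_a,\rho/5)$. Choose $s_1,\dots,s_J$ successively, depending only on $L$, so that
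\[
L\sum_js_j\le\frac1{100},\qquad L\sum_{i>j}s_i\le\frac{s_j'}{4L}.
\]

Let $f_0=f$. Given $f_{j-1}$ and an index $a$ of color $j$, apply the observation to $u=\varphi_af_{j-1}$ with $s=s_j$, and set $f_j(x)=\varphi_a^{-1}u_{\chi_a(x)}(x)$ wherever $\chi_a(x)>0$. Do this for all $a$ of color $j$, and elsewhere put $f_j=f_{j-1}$. Inductively, the zoom inequalities give $d(f_j,f_{j-1})\le Ls_j\rho$, and the modified values stay in $B(z_a,\rho)$. Let $f'=f_J$, so that $d(f,f')\le\rho/100$.

Take $x_0\in K_0$ and $x_1\in K_1$. If $d(fx_0,fx_1)\ge\rho/20$, then $d(f'x_0,f'x_1)\ge\rho/50$. Otherwise $\chi_a(x_0)=\chi_a(x_1)=1$ for some $a$, say of color $j$. Then $d(f_jx_0,f_jx_1)\ge s_j'\rho/L$, and the later steps reduce this by at most $s_j'\rho/(2L)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:embed}]
Let $\kappa_0=\tau(1/100)$, and let $c$ correspond to $\kappa_0$ in Lemma \ref{lem:separate}. Put
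\[
\lambda=c\kappa_0/100,\qquad \kappa'=\tfrac14\min\{\kappa,\kappa_0,\tau(\lambda)\}.
\]
Let $\G$ be the set of maps $K\to Z$ whose image is $\kappa'$-safe for $Q$. It contains $f$. Its closure $\overline\G$ is complete, and consists of maps with image $\kappa'$-clear of $Q$.

Let $K_0,K_1$ be disjoint closed subsets of $K\sqcup\Disk$, and let $u\colon K\sqcup\Disk\to Z$ satisfy $u|_K\in\G$. We claim that $u$ can be approximated by maps $u'$ with $u'|_K\in\G$ and $u'K_0\cap u'K_1=\emptyset$.

A generic map $K\sqcup\Disk\to Z$ misses $P$, and so has nowhere dense image. Approximate $u$ within $\eta$ by such a map, and apply a $(1/100)$-push of its image off $P_\eta$. By Lemmas \ref{lem:push} and \ref{lem:repair}, we get a map $v$ close to $u$, with $v|_K\in\G$ and with $\kappa_0$-thick image. For small $\rho$, Lemma \ref{lem:separate} and a further generic perturbation give a map within $2\rho$ of $v$ which has nowhere dense image and keeps $K_0$ and $K_1$ at distance at least $c\rho/2$. Now apply Lemma \ref{lem:repair} to $v(K)$, with constants $\kappa_0$, $\lambda$ and $\eta=2\rho$. The push moves points by at most $12\lambda\rho/\kappa_0<c\rho/4$, so the images of $K_0$ and $K_1$ stay disjoint. This proves the claim.

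By the claim, each of the following open conditions on $e\in\overline\G$ is dense:
\begin{itemize}
\item $e(K_0)\cap e(K_1)=\emptyset$, for given disjoint closed sets $K_0,K_1\subset K$;
\item some map within $1/i$ of a given $g\colon\Disk\to Z$ misses $e(K)$.
\end{itemize}
Countably many of these conditions imply that $e$ is an embedding with tame image. We conclude by Baire's theorem.
\end{proof}

\subsection{Proof of Proposition \ref{prop:cellular}}
We start with a cell around $p$ and push its boundary off the smaller balls. The push may pinch the cell. We restore cellularity by adding a set of lower dimension, push that set, and repeat. The dimension of the added set drops each time, so the process ends after a number of steps depending only on $n$. To obtain this drop we make the pushes injective over suitable $2$-dimensional sets, an idea taken from Edwards' proof \cite{Edw}.

We use three more results from topology.

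\begin{enumerate}
\item[(T4)] (Bryant \cite{Bry}.) Let $n\ge5$, let $K\subset\R^n$ be compact with $2\dim K+2\le n$, and let $e\colon K\to\R^n$ be an embedding which moves points by less than $\delta$. Suppose that the complements of $K$ and $e(K)$ are uniformly locally simply connected. Then $e$ extends to a homeomorphism of $\R^n$ which moves points by less than $\delta$ and is supported in the $\delta$-neighborhood of $K$. Note that tame sets have such complements.
\item[(T5)] (Stallings \cite{Sta}.) Let $M$ be a PL $n$-manifold without boundary, and $U$ an open subset with $(M,U)$ $j$-connected, where $j\le n-3$. Let $\Pi$ be a closed subpolyhedron of dimension at most $j$ with $\Pi-U$ compact. Then $\Pi\subset h(U)$ for some compactly supported homeomorphism $h$ of $M$.
\item[(T6)] (Sklyarenko \cite{Skl}; see \cite[IV.8]{Bre}.) Let $f\colon C\to C'$ be a surjection of compact metric spaces whose fibers have dimension at most $k$. Suppose that every compact subset of $\{y:|f^{-1}(y)|>1\}$ is totally disconnected. Then $f$ induces isomorphisms in \v Cech cohomology in degrees at least $k+2$.
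\end{enumerate}

The following lemma provides the improved pushes.

\begin{lemma}\label{lem:generic}
Let $n\ge6$. For each $\alpha\in(0,1]$ there is $\beta\in(0,\alpha]$ with the following property. Let $A\ne\emptyset$ be compact and $\alpha$-clear of $Q\subset P$, let $Y$ be compact and nowhere dense, and let $T\subset Z-A$ be a countable union of tame compact sets of dimension at most $2$. Then for each $\delta>0$ there is a near-homeomorphism $\Phi$ of $Z$ fixing $A$ such that
\begin{enumerate}
\item $\Phi(Y)$ is $\beta$-clear of $Q$;
\item $d(\Phi x,x)<d(x,A)/10+\delta$ for all $x$;
\item every fiber which meets $A\cup T$ is a point;
\item every compact subset of $\{y:|\Phi^{-1}(y)|>1\}$ is totally disconnected.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\lambda_0=\alpha/100$ and $\kappa=\tau(\lambda_0)$, and take $\kappa'$ from Proposition \ref{prop:embed}. Put $\lambda_1=\kappa'/100$ and $\beta=\tau(\lambda_1)/4$. Let $\G$ be the set of uniform limits $\Phi$ of homeomorphisms fixing $A$ for which $\Phi(Y)$ is $\beta$-safe for $Q$. All elements of $\overline\G$ are near-homeomorphisms which fix $A$ and satisfy (1). Condition (2) is open, and a $\lambda_0$-push of $Y$ off $Q$ is an element of $\G$ which satisfies it.

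Let $K$ be one of the compact sets making up $T$. Let $p\in P$ and $R_p=Z-\bigcup_{q\ge p}B_q(\kappa')$. We claim that every $\Phi\in\G$ can be approximated by elements of $\G$ for which all fibers meeting $A\cup K$, and all fibers over $R_p$, are points.

First approximate $\Phi$ by a homeomorphism $h_0$ fixing $A$. Follow it by a $\lambda_0$-push of $h_0(Y\cup K)$ off a cofinite subset $Q'$ of $Q$, as in Lemma \ref{lem:repair}. This gives $\Phi_1\in\G$, close to $\Phi$, such that $\Phi_1(K)$ misses $A$ and is $\kappa$-clear of $Q'$.

By Proposition \ref{prop:embed}, $\Phi_1|_K$ can be approximated by an embedding $e$ whose image is tame and $\kappa'$-clear of $Q'$. Approximate $\Phi_1$ by a homeomorphism $h_1$ fixing $A$. Then $e$ and $h_1|_K$ are arbitrarily close, and their images are tame and lie in a fixed compact subset of $Z-A$. Apply (T4) in the complement of a point of $A$; this is where we need $n\geq6$. For arbitrarily small $\eta$, we obtain a homeomorphism $h$ fixing $A$, with $d(h,\Phi_1)<\eta$, such that $h(K)$ is $\kappa'$-clear of $Q'$.

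Let $\Theta$ be a $\lambda_1$-push of $h(Y)$ off $P_\eta\cap Q$. By Lemma \ref{lem:repair}, $\Theta h$ lies in $\G$ and is close to $\Phi_1$. For small $\eta$, the set $A\cup h(K)\cup R_p$ is $\kappa'$-clear of $P_\eta\cap Q$. The claim now follows from Lemma \ref{lem:push}(2).

For each $i$, it is an open condition that all the fibers in the claim have diameter less than $1/i$. By Baire's theorem, some $\Phi\in\overline\G$ satisfies (2) and all of these conditions, for all $K$, $p$ and $i$. Then (3) holds. Moreover, a point with more than one preimage lies in $\bigcup_{q\ge p}B_q(\kappa')$ for every $p$. So (4) follows from Lemma \ref{lem:chain}.
\end{proof}

Now identify $Z$ with $\R^n\cup\{\infty\}$. A \emph{rational $k$-plane} is obtained by fixing $n-k$ coordinates at rational values. Recall that the set of points with at most $k$ rational coordinates has dimension $k$ \cite{HW}.

Let $T_2$ be the union of the rational $2$-planes. Paths and disks can be pushed into the skeleta of fine rational grids, and for $n\geq5$ this has two consequences.
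\begin{enumerate}
\item[(G1)] If some translate of a compact set $K\subset\R^n$ consists of points with at most two rational coordinates, then $K$ is tame and $\dim K\le2$. This applies to compact subsets of rational $2$-planes.
\item[(G2)] If $O'\subset O$ are open in $Z$, $O$ is simply connected and $O\cap T_2\subset O'$, then $O'$ is simply connected.
\end{enumerate}

The last lemma says that the more highly connected the complement of a set is, the less has to be added to make the set cellular.

\begin{lemma}\label{lem:hull}
Let $n\ge6$, let $D\subset\R^n$ be a flat cell, and let $C\subset\operatorname{int}D$ be non-empty and compact. Suppose that $Z-C$ is $j$-connected, where $1\le j\le n-3$, and put $m=n-j-1$. Then there is a cellular set $\widehat C$ with $C\subset\widehat C\subset D$ such that $W=\widehat C-C$ has nowhere dense closure. Moreover, there is a countable union $T$ of tame compact sets of dimension at most $2$ with
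\[
T_2-C\subset T\subset Z-C,\qquad \dim(W-T)\le m-3.
\]
\end{lemma}

\begin{proof}
Cover the parts of the rational $j$-planes outside $C$ by compact $j$-cubes $\Pi_0,\Pi_1,\dots$ missing $C$. Let $E_0=Z-\operatorname{int}D$. Given a flat cell $E_i\supset E_0$ missing $C$, choose a slightly larger flat cell $E$, also missing $C$, with $E_i\subset\operatorname{int}E$. The open set $M=Z-(C\cup E_i)\subset\R^n$ is homeomorphic to $Z-C$ minus a point, so it is $j$-connected. So is $U=\operatorname{int}E-E_i$. By (T5), there is a homeomorphism $h$, compactly supported in $M$, with $\Pi_i\cap M\subset h(U)$. Put $E_{i+1}=h(E)$.

The set $\widehat C=Z-\bigcup E_i$ is cellular. The set $W$ misses the rational $j$-planes, so its points have at most $m$ rational coordinates. It is closed in $Z-C$, so its closure is nowhere dense. Let $T$ consist of $T_2-C$ and the points of $W$ with at least $m-2$ rational coordinates. Then $\dim(W-T)\le m-3$. The second part of $T$ is a countable union of compact sets, each lying in a rational $(n-m+2)$-plane. Translating the $m-2$ constant coordinates by irrational amounts, we see that these sets satisfy (G1).
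\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:cellular}]
Suppose first that $n\ge6$. Fix $p$, and choose coordinates with $\infty\notin B_p(\lambda)$. Put $\lambda_{n-3}=\lambda/2$, then $\lambda_j=\sigma(\lambda_{j+1})/2$ for $0\le j<n-3$, and $\mu=\sigma(\lambda_0)/2$. Choose flat cells $D_j$ with
\[
B_p(\sigma(\lambda_j))\subset D_j\subset B_p(\lambda_j).
\]
We construct compact sets $C^1,\dots,C^{n-2}$, and constants $\alpha_j\in(0,1]$ independent of $p$ and $\lambda$, such that
\begin{enumerate}
\item[(A)] $B_p(\mu)\subset C^j\subset B_p(2\lambda_{j-1})$;
\item[(B)] for $q>p$, the ball $B_q(\alpha_j)$ is contained in $C^j$ or disjoint from it;
\item[(C)] $Z-C^j$ is $j$-connected for $j\le n-3$, and $C^{n-2}$ is cellular.
\end{enumerate}
Then $C_p=C^{n-2}$ and $\kappa_*=\alpha_{n-2}$ are as required. We always use Lemma \ref{lem:generic} with $\delta=\mu r_p/10$.

\emph{The first set.} Apply Lemma \ref{lem:generic} with
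\[
A=\{p\},\quad Q=\{q>p\},\quad \alpha=1,\quad Y=\partial D_0,\quad T=T_2-\{p\},
\]
and put $C^1=\Phi(D_0)$. Property (A) follows from the displacement bound and the surjectivity of $\Phi$. The fiber over a frontier point of $C^1$ is connected and meets both $D_0$ and $Z-\operatorname{int}D_0$. So the frontier lies in $\Phi(\partial D_0)$, and it misses $B_q(\beta)$ for $q>p$. Since $B_q(\sigma(\beta))$ lies in a connected subset of $B_q(\beta)$, property (B) holds with $\alpha_1=\sigma(\beta)$. Finally, $\Phi^{-1}(Z-C^1)$ is an open subset of $Z-D_0$ which contains $T_2-D_0$. By (G2) and (T1), $Z-C^1$ is simply connected.

\emph{The inductive step.} Given $C^j$ with $j\le n-3$, we have $C^j\subset\operatorname{int}D_j$ by (A). Take $\widehat C$, $W$, $T$ and $m$ from Lemma \ref{lem:hull}. Apply Lemma \ref{lem:generic} with this $T$ and
\[
A=C^j,\quad Q=\{q>p:q\notin C^j\},\quad\alpha=\alpha_j,\quad Y=\overline W.
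\]
Put $C^{j+1}=\Phi(\widehat C)=C^j\cup\Phi(W)$. As $p\in A$ and $\widehat C\subset B_p(\lambda_j)$, the displacement bound gives (A). Property (B) holds with $\alpha_{j+1}$ equal to the constant $\beta$ associated with $\alpha_j$.

If $j=n-3$, then $m=2$ and $W\subset T$, so all fibers meeting $\widehat C$ are points. By (T2), some homeomorphism of $Z$ carries $\widehat C$ to $C^{n-2}$, which is therefore cellular.

Suppose that $j<n-3$, so that $m\ge3$. The complement of the cellular set $\widehat C$ is simply connected. As before, (G2) and (T1) show that $Z-C^{j+1}$ is simply connected. The fibers of $\Phi\colon\widehat C\to C^{j+1}$ are points or lie in $W-T$, so they have dimension at most $m-3$. By (T6),
\[
\check H^i(C^{j+1})\cong\check H^i(\widehat C)=0\qquad\text{for }i\ge m-1.
\]
By Alexander duality, $\widetilde H_l(Z-C^{j+1})=0$ for $l\le n-m=j+1$. The Hurewicz theorem now gives (C).

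\emph{The case $n=2$.} Put $\lambda_1=\lambda$, and define $\lambda_0$, $\mu$, $D_0$ and $D_1$ as above. Let $\Theta$ be a $(1/100)$-push of $\partial D_0$ off $\{q>p\}$. As for the first set above, $\Theta(D_0)$ is a continuum between $B_p(\mu)$ and $D_1$ whose frontier lies in $\Theta(\partial D_0)$. Let $C_p$ be the complement of the component of $Z-\Theta(D_0)$ which contains $Z-D_1$. This is a non-separating continuum in a $2$-sphere, so it is cellular. It satisfies (1). Its frontier lies in $\Theta(\partial D_0)$, so (2) holds with $\kappa_*=\sigma(\tau(1/100))$.
\end{proof}

\end{document}
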